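\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title[The Newton polygon of a complete intersection]{A short proof of the
Hodge bound for the Newton polygon of a projective complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Mazur's theorem that the Newton polygon of a
smooth projective complete intersection over a finite field lies on or
above its Hodge polygon. The same argument gives the monomial basis of
Dwork cohomology found by Adolphson and Sperber. The main step is to
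combine Dwork's differential and the Euler contraction into a single
operator of square zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^a$ and let $f_1,\dots,f_r\in\Fq[x_0,\dots,x_n]$, $1\leq r\leq n$,
be homogeneous of degrees $d_1,\dots,d_r\geq1$. We assume throughout that
they cut out a smooth complete intersection $X\subseteq{\bf P}^n$, so that
$df_1,\dots,df_r$ are independent at each geometric point of $X$. Define
$P(t)$ by
\[ P(t)^{(-1)^{n-r-1}}=Z(X/\Fq,t)\prod_{i=0}^{n-r}(1-q^it). \]
Our subject is the lower bound for the Newton polygon of the polynomial
$P(t)$ given by the Hodge numbers of $X$.

This bound is due to Dwork \cite{DW2} for hypersurfaces and to Mazur
\cite{MA1,MA2} in general. Further proofs were given by Berthelot and Ogus
\cite[section 8]{BO} and by Nygaard \cite{NY}; the foundations of the latter
were simplified in \cite{BLM}. Like Mazur's, these arguments apply to many
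more varieties, but they presuppose crystalline or de Rham--Witt cohomology
and its trace formula. Adolphson and Sperber obtained the bound by Dwork's
more elementary method, first under extra hypotheses \cite{AS1} and then for
all $X$ \cite{AS3}. Their proof starts from their study of the Jacobian ring
in \cite{AS2}. It then computes the integral cohomology of two auxiliary
complexes, torsion included, with cases according to whether $p$ divides
$d_1\cdots d_r$, the parity of $n+r$, and the size of $n-r$. We use the same
Dwork complex, but need neither those computations nor the results
of~\cite{AS2}.

To state the theorems, put $N=n+r+1$, $\delta=d_1\cdots d_r$, and
\[ F=y_1f_1+\cdots+y_rf_r,\qquad
z=(z_1,\dots,z_N)=(x_0,\dots,x_n,y_1,\dots,y_r). \]
Note that $2r<N$. For $m=(u,v)\in{\bf Z}^{n+1}\times{\bf Z}^r$ and
$I\subseteq\{1,\dots,N\}$ we say that
\[ \omega_{m,I}=z^m\bigwedge_{i\in I}\frac{dz_i}{z_i} \]
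has {\it degree\/} $|I|$, {\it weight\/} $w(m)=\sum v_j$, and {\it charge\/}
$\sum u_i-\sum d_jv_j$ (the last two terms are borrowed from \cite{LPY}).
Let $M$ be the set of $m\in{\bf N}^N$ of charge zero. A {\it monomial
form\/} is an $\omega_{m,I}$ with $m\in M$ and
$I\subseteq\supp m=\{i\mid m_i>0\}$. The $\Fq$-span
$K=\bigoplus_k K^k$ of these forms is the space of polynomial differential
forms of charge zero. It is a complex under $dF\wedge$, and its top
cohomology
\[ J=K^N/(dF\wedge K^{N-1})=\bigoplus_e J_e \]
is graded by weight. Set $h_e=\dim J_e-1$ if $p\mid\delta$ and $2e=N$, and
$h_e=\dim J_e$ otherwise. Normalize $\ord_q$ by $\ord_q q=1$. The following
is \cite[Theorem~1.1]{AS3}.

\begin{theorem}\label{main}
With respect to $\ord_q$, the Newton polygon of $P(t)$ lies on or above
that of $\prod_{e=0}^{n-r}(1-q^et)^{h_{e+r}}$.
\end{theorem}

{\it Remark}. The $h_{e+r}$ are the primitive Hodge numbers of $X$ in the
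middle dimension \cite[section 1]{AS2}. This interpretation plays no part
in the proof.

Let $\theta$ be contraction with the Euler field
$\sum x_i\,\partial/\partial x_i-\sum d_jy_j\,\partial/\partial y_j$.
We shall see that there are forms $\bar\tau_k\in K^k$, zero for odd $k$, with
\begin{equation}\label{rec}
\bar\tau_0=1,\qquad \theta\bar\tau_{k+2}=dF\wedge\bar\tau_k\quad(k\geq0),
\end{equation}
and that the class of $\bar\tau_N$ in $J$ does not depend on their choice.
(For even $N$ it is the class of the form called $\tau_{(n+r+1)/2}$ in
\cite{AS3}.) Let $J'$ be the quotient of $J$ by the span of this class.
On the way to Theorem \ref{main} we prove the basis theorem
\cite[Theorem 5.18]{AS3}.

\begin{theorem}\label{basis}
{\bf (a)} The class of $\bar\tau_N$ is nonzero exactly when $p\mid\delta$ and
$N$ is even. The space $J'$ is graded, with dimension $h_e$ in weight $e$
for $r\leq e\leq n$ and dimension zero in all other weights. \\
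{\bf (b)} Monomial $N$-forms that give a basis of $J'$ also give a basis of
the Dwork cohomology $H^N(\Omega,D)$ defined in section $2$.
\end{theorem}

The idea is to work with $\nabla=D-\theta$ on forms of mixed degree. A form
killed by $\nabla$ can be simplified from its lowest component upward,
because $\theta$ is exact apart from constants. It can also be simplified
from its highest component downward, because in degrees $\leq N-2$ the
operator $D$ is exact apart from at most one class. Comparing the two
reductions yields both the basis and a determinant formula for $P(t)$.

The map $\theta$, the components of the forms $\tau$ and $\xi$ below, and
the limiting argument at the end all appear in \cite{AS3}. The operator
$\nabla$ is a twisted version of Cartan's differential in equivariant
cohomology. From that viewpoint, Lemma \ref{up} is an analogue of
localization at a fixed point \cite{AB}, and $\xi$ is an analogue of the
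Thom form of \cite{MQ}. No theorem of that subject is used. We take as known
only Dwork's splitting function, Serre's theory of traces, and textbook
facts on Koszul complexes and local cohomology.

Section 2 sets up the Dwork complex and its trace formula. Section 3 treats
the complex $K$. In section 4 we study $\nabla$ and prove
Theorem~\ref{basis}, and in section 5 we deduce Theorem~\ref{main}.

\section{The Dwork complex}

The material of this section is standard. Normalize $\ord$ by $\ord p=1$.
Let $E(t)=\exp(\sum_{i\geq0}t^{p^i}/p^i)\in{\bf Z}_p[[t]]$, and let
$\gamma\in{\bf Q}_p(\zeta_p)$ be a zero of $\sum_{i\geq0}t^{p^i}/p^i$ with
$\ord\gamma=1/(p-1)$. By \cite[section 4a]{DW1} there is a nontrivial
additive character $\Psi$ of ${\bf F}_p$ such that
\begin{equation}\label{split}
\prod_{l=0}^{j-1}E(\gamma t^{p^l})=
\Psi(\Tr_{{\bf F}_{p^j}/{\bf F}_p}\bar t\,)\quad\text{whenever $t^{p^j}=t$.}
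\end{equation}
The sums
$\gamma_l=\sum_{i\leq l}\gamma^{p^i}/p^i=-\sum_{i>l}\gamma^{p^i}/p^i$
satisfy $\ord\gamma_l\geq p^{l+1}/(p-1)-l-1$.

Fix a rational number $c$ with $0<c<1$. Choose a finite totally ramified
extension of ${\bf Q}_p(\zeta_p)$ containing an element $\epsilon$ with
$\ord\epsilon=c$. Let $\Lambda$ be its unramified extension of degree $a$,
with Frobenius automorphism $\sigma$, ring of integers $\cO$, and
uniformizer~$\pi$. We call $(\epsilon\gamma)^{w(m)}\omega_{m,I}$ a
{\it normalized\/} monomial form. Let $C=\bigoplus_kC^k$ be the algebra of
series in the normalized monomial forms with coefficients in $\cO$ tending to
zero, and put $\Omega=C\otimes_\cO\Lambda$. Reducing these coefficients
identifies $C/\pi C$ with $K$; we denote reduction by a bar.

For $m\in M$ of weight one, let $\lambda_m$ be the Teichm\"uller lifting of
the coefficient of $z^m$ in $F$. Put
\[ \Phi=\sum_{w(m)=1}\sum_{l\geq0}\gamma_l(\lambda_mz^m)^{p^l}
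=\Phi_1+\cdots+\Phi_r,\qquad D=\epsilon(d+d\Phi\wedge), \]
where $\Phi_j$ collects the terms involving $y_j$. The number
$\epsilon\gamma_lp^l/(\epsilon\gamma)^{p^l}$ equals $1$ for $l=0$, and its
valuation is always at least $(1-c)(p^l-1)$. Hence $\epsilon\,d\Phi_j$ lies in
$C^1$ and reduces to $d(y_jf_j)$. Thus $D$ preserves $C$ and induces
$dF\wedge$ on $K$.

We write $H^k=H^k(\Omega,D)$. Apart from the choice of the finite extension
$\Lambda$, which does not affect Theorem \ref{basis}, $\Omega$ is the complex
$\Omega^\bullet_{b,0}$ of \cite{AS3} with $b=c+1/(p-1)$. This covers the whole
range $1/(p-1)<b<p/(p-1)$ considered there.

Next put
\[ G=\prod_{w(m)=1}E(\gamma\lambda_mz^m)
=\exp\bigl(\Phi(z)-\Phi^\sigma(z^p)\bigr)=\sum_{m\in M}g_mz^m, \]
so that $g_0=1$ and $\ord g_m\geq w(m)/(p-1)$. Let $\psi$ send
$\omega_{m,I}$ to $\omega_{m/p,I}$ if $p\mid m$ and to $0$ otherwise, and set
$\beta=\sigma^{-1}\circ\psi\circ G$. Relative to the normalized monomial
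forms, the entry of $\beta$ leading from $(m,I)$ to $(m',I)$ is
$\sigma^{-1}(g_{pm'-m})(\epsilon\gamma)^{w(m)-w(m')}$. Its valuation is at
least $cw(m)+(1-c)w(m')$. Therefore
\begin{equation}\label{est}
\beta\bigl((\epsilon\gamma)^{w(m)}\omega_{m,I}\bigr)\in\epsilon^{w(m)}C,
\end{equation}
and $\alpha=\beta^a$ is a completely continuous $\Lambda$-linear operator on
$\Omega$. On formal series we have
$\beta=e^{-\Phi}\circ\sigma^{-1}\psi\circ e^\Phi$ and
$D=\epsilon\,e^{-\Phi}\circ d\circ e^\Phi$. Since $\psi d=p\,d\psi$ and
$\psi\theta=\theta\psi$, it follows that
\begin{equation}\label{comm}
\beta D=pD\beta,\qquad \alpha D=qD\alpha,\qquad \alpha\theta=\theta\alpha.
\end{equation}

We use two facts from Serre \cite{SE}. The trace of a completely continuous
operator is the sum of its diagonal entries in an orthonormal basis, and it
is additive in exact sequences of Banach spaces \cite[Proposition 9]{SE}.

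\begin{lemma}[Dwork's trace formula]\label{trace}
Let $Q=q^s$, $s\geq1$. If all $H^k$ have finite dimension, then
\[ \sum_{k=0}^N(-1)^kQ^{N-k}\Tr(\alpha^s\mid H^k)
=Q^r\bigl(1+(Q-1)\#X({\bf F}_Q)\bigr). \]
\end{lemma}

{\it Proof}. The maps $Q^{N-k}\alpha^s$ form an endomorphism of
$(\Omega,D)$, and $D$ has closed image by the open mapping theorem. So we may
replace $H^k$ by $\Omega^k$. We have $\alpha^s=\psi^{as}\circ G'$, where
\[ G'=\prod_{w(m)=1}\prod_{l=0}^{as-1}E\bigl(\gamma(\lambda_mz^m)^{p^l}\bigr)
=\sum_{m\in M}g'_mz^m. \]
The diagonal entry at $(m,I)$ is $g'_{(Q-1)m}$. Summing over
$I\subseteq\supp m$, we find that the left-hand side equals
\[ \sum_{m\in M}g'_{(Q-1)m}\,Q^{N-|\supp m|}(Q-1)^{|\supp m|}
=\sum_{z_1^Q=z_1,\dots,z_N^Q=z_N}G'(z). \]
By \eqref{split} this is the sum of $\Psi(\Tr F(x,y))$ over ${\bf F}_Q^N$.
Summation over $y$ leaves $Q^r$ times the number of common zeros of the
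$f_j$ in ${\bf F}_Q^{n+1}$. \qed

\section{Cohomology modulo $\pi$}

The next proposition is contained in \cite[Theorem 1.6]{AS2}, where it is
derived from a complement to the de Rham--Saito lemma. We read it off from a
Mayer--Vietoris sequence. This is the only place where smoothness enters.

\begin{proposition}\label{koszul}
{\bf (a)} Let $k\leq N-2$. Then $H^k(K)$ is zero if $k\neq2r$, and is spanned
by $\prod_{j=1}^r(df_j\wedge dy_j)$ if $k=2r$. \\
{\bf (b)} $J_e=0$ unless $r\leq e\leq n$.
\end{proposition}

{\it Proof}. Let $S=\Fq[z]$ and ${\mathcal K}=(\Omega^\bullet_{S/\Fq},dF\wedge)$.
This is the Koszul complex on the partial derivatives of $F$. Its
differential preserves two gradings, the charge and the difference
$\text{weight}-\text{degree}$, and so do all the maps below. By smoothness,
$dF$ can vanish only where $x=0$ or $y=0$. Hence ${\mathcal K}$ is exact off
the union of these two subspaces, and its cohomology equals its
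hypercohomology with supports in that union. The Mayer--Vietoris sequence for
supports therefore gives an exact sequence
\[ {\bf H}^k_{(x)}({\mathcal K})\oplus{\bf H}^k_{(y)}({\mathcal K})\to
H^k({\mathcal K})\to{\bf H}^{k+1}_{(z)}({\mathcal K}). \]
For a set $T$ of variables, the \v Cech complex shows that $H^i_{(T)}(S)=0$
for $i\neq|T|$. It also shows that $H^{|T|}_{(T)}(S)$ has as basis the Laurent
monomials whose exponents are negative exactly on $T$. (See \cite{IY} for
these facts on local cohomology.) Let $L_T$ be the charge zero part of
${\mathcal K}\otimes_SH^{|T|}_{(T)}(S)$. In charge zero the sequence becomes
\begin{equation}\label{mv}
H^{k-n-1}(L_x)\oplus H^{k-r}(L_y)\to H^k(K)\to H^{k+1-N}(L_z).
\end{equation}

A basis form $\omega_{(u,v),I}$ of $L_x$ has all $u_i\leq0$ and all
$v_j\geq0$. Its charge is zero, so $u=0$ and $v=0$. Thus $L_x$ is the line
spanned by $dx_0\cdots dx_n/(x_0\cdots x_n)$. It contributes to \eqref{mv}
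only for $k=2n+2$, which exceeds $N$. In the same way $L_y$ is the line
spanned by $dy_1\cdots dy_r/(y_1\cdots y_r)$, and it contributes only for
$k=2r$.

For $k\leq N-2$ the last term of \eqref{mv} is zero. Hence $H^k(K)$ vanishes
if $k\neq2r$ and has dimension at most one if $k=2r$. The form
$\prod_j(df_j\wedge dy_j)$ is killed by $dF\wedge$. It is not a multiple of
$dF$: at a point $(x,0)$ with $x$ representing a geometric point of $X$, it
is nonzero while $dF$ vanishes. This proves (a).

Every polynomial $N$-form contains $dy_1\cdots dy_r$, so $J_e=0$ for $e<r$.
By \eqref{mv}, $J_e$ embeds in the part of $H^1(L_z)$ where
$\text{weight}-\text{degree}=e-N$. On $L_z$ this difference is at most $-r$.
The part where it equals $-r$ is spanned by the forms of charge zero
\[ g(x)\,\frac{dy_{j_1}\cdots dy_{j_l}}{y_1\cdots y_r},\qquad
g\in H^{n+1}_{(x)}(\Fq[x]), \]
and its differential is $\sum_jf_j\,dy_j\wedge$. The module
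$H^{n+1}_{(x)}(\Fq[x])$ is, up to a shift, the graded dual of $\Fq[x]$. So this
part is dual to a graded piece of the Koszul resolution of the regular
sequence $f_1,\dots,f_r$, and it has no cohomology in positive degree. Hence
$J_e\neq0$ forces $e-N<-r$, that is, $e\leq n$. \qed

\section{The operator $D-\theta$}

Let $R$ denote any of $K$, $C$, $\Omega$, with scalars $\Fq$, $\cO$, $\Lambda$
respectively. For $\omega\in R$ write $\omega_k$ for its component of degree
$k$, and put $R^{\leq k}=\bigoplus_{i\leq k}R^i$. The {\it constant term\/} of
$\omega$ is the coefficient of $1$ in $\omega_0$.

By Cartan's formula, $d\theta+\theta d$ multiplies a form by its charge, so
it vanishes on $R$. Likewise $\theta(d\Phi)=0$. Hence $D\theta+\theta D=0$,
and
\[ \nabla=D-\theta \]
satisfies $\nabla^2=0$. We call the elements of $\ker\nabla$ {\it cycles}.
The lowest component of a cycle is killed by $\theta$ and the highest by $D$.
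The even and odd parts of a cycle are cycles. Every element of $\nabla R$
has constant term zero.

\begin{lemma}\label{up}
{\bf (a)} A cycle in $R$ with constant term zero lies in $\nabla R$. \\
{\bf (b)} There is an even cycle $\tau\in C$ such that $\tau_0=1$ and each
$\bar\tau_{2j}$ has weight $j$.
\end{lemma}

{\it Proof}. For each nonzero $m=(u,v)\in M$ choose $i$ with $u_i>0$, which is
possible because $m$ has charge zero. Put
$\rho(\omega_{m,I})=(dx_i/x_i)\wedge\omega_{m,I}$ and $\rho(1)=0$. Then $\rho$
acts on $R$, and $\theta\rho+\rho\theta$ is the identity on forms with
constant term zero.

If $\omega$ is a cycle as in (a) with lowest component $\omega_k$, then
$\omega_k=\theta\rho\,\omega_k$. So $\omega+\nabla\rho\,\omega_k$ has
components only in degrees greater than $k$. Repeating this step proves (a).

For (b), put $\tau_{2j}=(\rho D)^j1$. Assume that
$\theta\tau_{2j}=D\tau_{2j-2}$, as is true for $j=0$ with $\tau_{-2}=0$. Then
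$\theta D\tau_{2j}=-D^2\tau_{2j-2}=0$, so
$\theta\tau_{2j+2}=\theta\rho D\tau_{2j}=D\tau_{2j}$. Thus $\nabla\tau=0$.
Finally, $\rho$ preserves weight and $dF\wedge$ raises it by one. \qed

\smallskip
The solutions of \eqref{rec} are cycles in $K$ with constant term $1$. So
$\bar\tau$ is one of them, and by (a) they all give the same class in $J$.

There is a second explicit cycle, which stops in degree $2r$. Put
\[ \xi=\prod_{j=1}^r\xi^{(j)}\in C^{\leq2r},\qquad
\xi^{(j)}=d_j+\epsilon\,d\Phi_j\wedge\frac{dy_j}{y_j}. \]
The factors lie in $C$ because $y_j$ divides $\Phi_j$. They are even and
killed by $d$. Since $\theta(d\Phi_j)=0$ and $\theta(dy_j/y_j)=-d_j$, we have
\[ \theta\xi^{(j)}=d_j\epsilon\,d\Phi_j=\epsilon\,d\Phi_j\wedge\xi^{(j)}. \]
The Leibniz rule gives $\theta\xi=\epsilon\,d\Phi\wedge\xi=D\xi$. Thus
\begin{equation}\label{xi}
\nabla\xi=0,\qquad \xi_0=\delta,\qquad
\bar\xi_{2r}=\prod_{j=1}^r(df_j\wedge dy_j),\qquad \xi_N=0.
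\end{equation}

\begin{lemma}\label{down}
Let $k\leq N-2$. In both assertions below, $\kappa$ denotes a scalar. \\
{\bf (a)} If $\omega\in R^k$ and $D\omega=0$, then
$\omega=\kappa\xi_{2r}+D\eta$ with $\eta\in R^{k-1}$, where $\kappa=0$ if
$k\neq2r$. \\
{\bf (b)} Every cycle in $R^{\leq k}$ has the form $\kappa\xi+\nabla\eta$ with
$\eta\in R^{\leq k-1}$, where $\kappa=0$ if $k<2r$.
\end{lemma}

{\it Proof}. For $R=K$, (a) is Proposition \ref{koszul}(a). For $R=C$, that
case gives $\omega=\kappa\xi_{2r}+D\eta+\pi\omega'$, and $D\omega'=0$ because
$D\xi_{2r}=0$. Repeat with $\omega'$ and sum the resulting $\pi$-adically
convergent series. The case $R=\Omega$ follows by scaling.

For (b), apply (a) to the component of degree $k$ and subtract the
corresponding $\kappa\xi+\nabla\eta$. This leaves a cycle in $R^{\leq k-1}$,
and we conclude by induction. \qed

\smallskip
{\it Proof of Theorem $\ref{basis}$}. Let $B\subseteq C^N$ be the module of
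degree $N$ components of cycles in $C$. Apply Lemma \ref{up}(a) to an arbitrary
cycle minus a suitable multiple of $\tau$, and then to $\delta\tau-\xi$. Since
$\xi_N=0$, we get
\begin{equation}\label{B}
B=DC^{N-1}+\cO\tau_N,\qquad \delta\tau_N\in DC^{N-1}.
\end{equation}
So the class of $\bar\tau_N$ in $J$ is zero if $p\nmid\delta$, and it is
trivially zero if $N$ is odd. Conversely, suppose that $N$ is even and
$\bar\tau_N=D\eta$ with $\eta\in K^{N-1}$. Then $\bar\tau-\nabla\eta$ is a cycle
in $K^{\leq N-2}$ with constant term $1$. Lemma \ref{down}(b) gives
$1=\kappa\delta$ in $\Fq$, so $p\nmid\delta$. As $\bar\tau_N$ has weight $N/2$,
part (a) now follows from Proposition \ref{koszul}(b).

Put $V=C^N/B$. By \eqref{B}, $V/\pi V=J'$ and $V\otimes_\cO\Lambda=H^N$. We
claim that $V$ is torsion-free. Let $\omega\in C$ be a cycle with
$\omega_N\in\pi C^N$. We may assume that all its components have the parity
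of $N$. Then $\bar\omega\in K^{\leq N-2}$, so by Lemma \ref{down}(b)
\[ \omega\equiv\kappa\xi+\nabla\eta\pmod{\pi C} \]
for some $\kappa\in\cO$ and $\eta\in C^{\leq N-3}$. Thus
$(\omega-\kappa\xi-\nabla\eta)/\pi$ is a cycle in $C$, and its component of
degree $N$ is $\omega_N/\pi$. Hence $\omega_N/\pi\in B$, which proves the claim.

Let $\mu_1,\dots,\mu_h$ be normalized monomial $N$-forms that reduce to a basis
of~$J'$. The map $C^{N-1}\oplus\cO^{h+1}\to C^N$ given by $D$, $\tau_N$, and the
$\mu_i$ is surjective modulo~$\pi$, hence surjective by successive
approximation. So the $\mu_i$ generate $V$. A nontrivial relation among them
could be divided by $\pi$ until some coefficient was a unit, and would then
give a nontrivial relation in $J'$. Therefore they form an $\cO$-basis of $V$
and a $\Lambda$-basis of $H^N$. \qed

\section{Frobenius and the Newton polygon}

By \eqref{comm}, $\alpha$ acts on each $H^k$ and commutes with
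$\theta:H^N\to H^{N-1}$.

\begin{proposition}\label{W}
The map $\theta:H^N\to H^{N-1}$ is injective. The quotient
\[ W=\Bigl(\bigoplus_{k<N}H^k\Bigr)\Big/\theta H^N \]
is a line, spanned by $\xi_{2r}$, on which $\alpha$ acts as $q^r$.
\end{proposition}

{\it Proof}. Suppose that $\omega\in\Omega$ and
$\nabla\omega\in\Omega^{\leq N-2}$. The cycle $\nabla\omega$ has constant term
zero and $\delta\neq0$ in $\Lambda$, so Lemma \ref{down}(b) gives
$\nabla\omega=\nabla\eta$ with $\eta\in\Omega^{\leq N-3}$. Subtract a multiple
of $\xi$ from the cycle $\omega-\eta$ to remove its constant term. By
Lemma~\ref{up}(a) we obtain $\kappa\in\Lambda$ and $\zeta\in\Omega$ with
\begin{equation}\label{key}
\omega\equiv\kappa\xi+\nabla\zeta\pmod{\Omega^{\leq N-3}}.
\end{equation}

If $\theta\omega_N=D\omega_{N-2}$, we may apply \eqref{key} to
$\omega=\omega_N+\omega_{N-2}$. It gives $\omega_N=D\zeta_{N-1}$, so $\theta$ is
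injective on $H^N$. If $\omega\in\Omega^{N-1}$ and $D\omega=0$, then \eqref{key}
gives
\[ \omega=\kappa\xi_{N-1}+D\zeta_{N-2}-\theta\zeta_N, \]
and $\xi_{N-1}$ is either $0$ or $\xi_{2r}$. Together with Lemma \ref{down}(a),
this shows that $\xi_{2r}$ spans~$W$.

Let $\nu$ be any scalar such that $\alpha\xi_{2r}=\nu\xi_{2r}$ in $W$. This
means that
\[ \alpha\xi_{2r}-\nu\xi_{2r}=D\zeta_{2r-1}-\theta\zeta_N \]
for some forms $\zeta_{2r-1}$ and $\zeta_N$, where $\zeta_N=0$ unless $N=2r+1$.
By \eqref{comm} and \eqref{xi}, the form
$\xi'=\sum_{j=0}^rq^{r-j}\alpha\xi_{2j}$ is a cycle, and its constant term is
$q^r\delta$. The cycle
\[ \xi'-\nu\xi-\nabla(\zeta_{2r-1}+\zeta_N) \]
lies in $\Omega^{\leq2r-2}$, hence in $\nabla\Omega$ by Lemma \ref{down}(b).
Its constant term $(q^r-\nu)\delta$ is therefore zero, and $\nu=q^r$. This also
shows that $W\neq0$, since otherwise every $\nu$ would qualify. \qed

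\begin{corollary}\label{det}
$P(q^rt)=\det(1-t\alpha\mid H^N)$.
\end{corollary}

{\it Proof}. All $H^k$ have finite dimension by Theorem \ref{basis} and
Proposition \ref{W}. In Lemma~\ref{trace} the line $W$ contributes
$Q^{N-2r}Q^r=Q^{n+1}$, while $H^N$ and $\theta H^N$ together contribute
$(-1)^N(1-Q)\Tr(\alpha^s\mid H^N)$. Solving for the number of points gives
\[ \#X({\bf F}_Q)=1+Q+\cdots+Q^{n-r}+(-1)^{n-r}Q^{-r}\Tr(\alpha^s\mid H^N) \]
for every $Q=q^s$. This is equivalent to the assertion. \qed

\smallskip
{\it Proof of Theorem $\ref{main}$}. Order the basis $\mu_1,\dots,\mu_h$ of $V$
so that the weights satisfy $e_1\leq\cdots\leq e_h$. By
Theorem \ref{basis}(a), this list consists of the integers $e=r,\dots,n$,
each repeated $h_e$ times. Since $V$ is torsion-free, it is the image of $C^N$
in $H^N$. So $\beta$ acts semilinearly on $V$, and
$\beta\mu_i\in\epsilon^{e_i}V$ by \eqref{est}. It follows that $\wedge^j\beta$
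maps $\wedge^jV$ into $\epsilon^{e_1+\cdots+e_j}\wedge^jV$. Its $a$-th power
$\wedge^j\alpha$ is then divisible by $\epsilon^{a(e_1+\cdots+e_j)}$.

Write $P(t)=\sum_jP_jt^j$. By Corollary \ref{det}, $P_j=0$ for $j>h$, and
$q^{rj}P_j=(-1)^j\Tr(\wedge^j\alpha)$ for $j\leq h$. Hence
\[ \ord_qP_j\geq c(e_1+\cdots+e_j)-rj. \]
Neither $P_j$ nor the $e_i$ depend on $c$. Letting $c$ tend to $1$, we get
\[ \ord_qP_j\geq(e_1-r)+\cdots+(e_j-r). \]
The right-hand side is the height above $j$ of the Newton polygon of
$\prod_{e=0}^{n-r}(1-q^et)^{h_{e+r}}$. \qed

\end{document}
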